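# The two-layer ensemble of open ASEP for all boundary rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bryc represented the stationary measure of the open asymmetric simple exclusion process (ASEP) as a marginal of a two-layer ensemble, assuming Liggett's condition on the boundary rates. We remove that condition and obtain nonnegative two-layer weights for all five parameters, in both the fan and the shock region. We show that the weight polynomials have real, geometrically separated zeros. This gives a closed formula for every stationary probability, with a relative error bounded independently of the system size. We deduce the large deviation principle in the shock region for arbitrary boundary rates, an explicit rate function under weak asymmetry, and total variation approximations throughout the shock region.

## 1. Introduction

In the open ASEP on $\{1,\dots,L\}$, particles jump to empty neighbouring sites at rate $1$ to the right and $q\in[0,1)$ to the left. They enter and leave at site $1$ at rates $\alpha>0$ and $\gamma\ge0$. They leave and enter at site $L$ at rates $\beta>0$ and $\delta\ge0$. Let $\mu$ be the unique stationary law on $\{0,1\}^L$. All such rates can be written uniquely as

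$$\alpha=\frac{1-q}{(1+a)(1+c)},\quad \gamma=-ac\,\alpha,\quad \beta=\frac{1-q}{(1+b)(1+d)},\quad \delta=-bd\,\beta,$$

with $a,b\ge0$ and $c,d\in(-1,0]$. The *fan region* is $ab<1$ and the *shock region* is $ab>1$. *Liggett's condition* is $c=d=-q$.

### 1.1 Previous results

* Bryc [Br] gave a two-layer representation of $\mu$ for all $a,b\ge 0$ under Liggett's condition. It extends [BZ, BL2] and follows the two-layer approach of [BCY].
* Hegde and Yang [HY], using the matrices of Enaud and Derrida [ED], gave a representation for all $c,d$, but only for $ab<1$. Its normalising sum diverges otherwise. In the fan region they proved the large deviation principle (LDP) predicted in [DLS], and they announced a shock-region version under Liggett's condition. The totally asymmetric LDP is in [BZ].
* Schmid and Yang identified Bryc's polynomials as generating functions of birth–death chains. They deduced total variation approximations in the shock region [SY1, SY2], and asymptotics of the polynomials under KPZ scaling [SY3]. These three papers assume Liggett's condition.
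* For general $c,d$ in the shock region there are staircase tableaux [CW] and Askey–Wilson signed measures [WWY]. Neither is a two-layer ensemble.
* For $1-q\sim\lambda/L$, explicit rate functions were obtained in [ED, BGL] in the fan region and for fields up to the reversible value $\lambda=\log(ab)$. For $1<ab<e^\lambda$, a formula was derived from macroscopic fluctuation theory in the physics paper [BDGJL]. Boundary rates of order $1/L$ were treated for the symmetric process in [BEL].

### 1.2 The representation

Put $s=cd\in[0,1)$, $(x;q)_n=\prod_{k=0}^{n-1}(1-xq^k)$ and $0^0=1$. For layers $\tau,\xi\in\{0,1\}^L$ let

$$g_i=\sum_{j\le i}(\tau_j-\xi_j),\qquad h_i=g_i-\min g\qquad(0\le i\le L).$$

Let $T$ be the first minimiser of $g$. Give step $i\in\{1,\dots,L\}$ the *label*

$$t_i=\begin{cases}|c|^{1-\tau_i}|d|^{\xi_i}q^{h_i},& i\le T,\\ |c|^{1-\xi_i}|d|^{\tau_i}q^{h_{i-1}},& i>T.\end{cases}$$

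Thus a flat step at height $k$ has label $|c|q^k$ or $|d|q^k$. A step between heights $k$ and $k+1$, read in the direction away from $T$, has label $sq^k$ if it rises and $q^{k+1}$ if it falls. With $e_k$ the elementary symmetric polynomials, define

$$F(z)=\frac1{(s;q)_L}\sum_{k=0}^L(-1)^ke_k(t_1,\dots,t_L)\,(z;q)_k\,(zsq^k;q)_{L-k},\tag{1}$$

$$Q(\tau,\xi)=a^{h_0}\,b^{h_L}\,F(ab).$$

**Theorem 1.** *Let $q\in[0,1)$, $a,b\ge0$ and $c,d\in(-1,0]$. For every $(\tau,\xi)$, the polynomial $F$ has nonnegative coefficients, $F(0)>0$ and $F(1)=1$. Moreover,*

$$\mu(\tau)=\frac{\sum_\xi Q(\tau,\xi)}{\sum_{\tau',\xi}Q(\tau',\xi)}.$$

No parameters are excluded, not even the singular values $abcd\,q^n=1$ of the matrix ansatz. The case $c=d=-q$ is the main theorem of [Br].

Bryc asked for the asymptotics of his polynomials. The next theorem gives a non-asymptotic answer for every path and all $c,d$.

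**Theorem 2.** *Let $q=e^{-\varepsilon}\in(0,1)$.*

*(a) For every $(\tau,\xi)$ there are finitely many $\omega_i\ge0$ with $\omega_{i+1}\le q\,\omega_i$ such that*

$$F(z)=\prod_i\frac{1+\omega_iz}{1+\omega_i}.$$

*(b) For every real $\nu$, the number $\log F(q^{-\nu})-\nu\log F(q^{-1})$ lies between $0$ and $\frac12\nu(\nu-1)(\varepsilon+\varepsilon^2/4)$.*

*(c) Let $ab=q^{-\nu}$ and $\Delta=\frac12|\nu(\nu-1)|(\varepsilon+\varepsilon^2/4)$. The quantity*

$$A(\tau,\xi)=(q-s)q^{g_L}+(1-q)\sum_{i=1}^L|c|^{1-\tau_i}|d|^{\xi_i}q^{g_i}$$

*is positive. The probability measure $\hat\mu(\tau)\propto\sum_\xi b^{g_L}A(\tau,\xi)^\nu$ satisfies*

$$e^{-\Delta}\le\frac{\mu(\tau)}{\hat\mu(\tau)}\le e^{\Delta}\qquad\text{for all }L,\ \tau,\ c,\ d.$$

Under Liggett's condition, $A=q(1-q)\sum_{i=0}^Lq^{g_i}$. So (c) is a finite-size form of the formula of Barraquand and Le Doussal [BL1] for the open KPZ equation. In that scaling $\varepsilon=2/\sqrt L$ and $\nu$ is fixed, so the relative error is $O(L^{-1/2})$ at every configuration.

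### 1.3 Large deviations

Let the parameters depend on $L$ and satisfy

$$a_L\to a\in(0,\infty),\quad b_L\to b\in(0,\infty),\quad (c_L,d_L)\to(c,d)\in[-1,0]^2,\quad L(1-q_L)\to\lambda\in(0,\infty].\tag{2}$$

Fixed parameters have $\lambda=\infty$. For $\lambda<\infty$, boundary rates of order one give $c=d=-1$, and boundary rates of order $1/L$ give $c,d>-1$.

Let $\rho^L(x)=\tau_{\lceil Lx\rceil}$. Profiles $\rho:[0,1]\to[0,1]$ carry the topology of uniform convergence of their primitives, which are the height functions. Let $\mathcal P$ be the compact space of measurable maps $p=(p_{kl})$ from $[0,1]$ to the probability vectors on $\{0,1\}^2$, with the same topology. For $p\in\mathcal P$ put $g(x)=\int_0^x(p_{10}-p_{01})$ and $h=g-\min g$.

If $\lambda=\infty$, set $\Lambda_p=0$. If $\lambda<\infty$, put

$$s=cd,\quad \kappa=se^{-\lambda},\quad \sigma=se^{-\lambda\max h},\quad t_{kl}(x)=|c|^{1-k}|d|^le^{-\lambda h(x)},$$

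and on the arc $\Gamma=(\mathbb R\cup\{\infty\})\setminus[\sigma,1]$ define

$$\zeta_p(y)=\frac{y-e^{-\lambda h(1)}}{y-se^{-\lambda h(1)}}\exp\Big(-\lambda\int_0^1\sum_{k,l}\frac{p_{kl}\,t_{kl}}{y-t_{kl}}\,dx\Big).$$

We will show that $\zeta_p$ is an analytic diffeomorphism from $\Gamma$ onto $(0,\infty)$. Let $y_p$ be its inverse, and set

$$\Lambda_p(z)=\frac1\lambda\int_1^z\log\frac{y_p(w)(1-w)}{1-\kappa w}\,\frac{dw}{w}.$$

The singularities of the integrand are removable. Finally, write

$$H(x)=x\log x+(1-x)\log(1-x),\qquad G(\rho,\varphi)=H(\rho)+(1-\rho)\varphi-\log(1+e^\varphi).$$

**Theorem 3.** *Under (2), the stationary profile $\rho^L$ satisfies the LDP with speed $L$ and good rate function $J-\inf J$, where*

$$J(\rho)=\inf_{p\in\mathcal P:\ p_{10}+p_{11}=\rho}\Big\{\int_0^1\sum_{k,l}p_{kl}\log p_{kl}\,dx-h(0)\log a-h(1)\log b-\Lambda_p(ab)\Big\}.$$

*(a) If $\lambda=\infty$ and $ab>1$, then for all $c,d$,*

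$$J(\rho)=\min_{0\le y\le1}\Big\{\int_0^yG(\rho,-\log a)\,dx+\int_y^1G(\rho,\log b)\,dx\Big\}.$$

*(b) If $\lambda<\infty$, $c=d=-1$ and $1<ab<e^\lambda$, then up to an additive constant,*

$$J(\rho)=\inf_\varphi\int_0^1\big[G(\rho,\varphi)+H(\varphi'/\lambda)\big]dx.$$

*The infimum is over Lipschitz $\varphi$ with $\varphi(0)=-\log a$, $\varphi(1)=\log b$ and $0\le\varphi'\le\lambda$.*

Part (a) proves the shock-region formula of [DLS] for arbitrary boundary rates. Part (b) proves the formula of [BDGJL]. I know of no earlier rigorous proof of (b), or of the case $\lambda<\infty$ with $c,d>-1$.

### 1.4 Structure of the shock region

Let $\rho_-=1/(1+a)$ and $\rho_+=b/(1+b)$. Let $M\in\{0,\dots,L\}$ be the first minimiser of $S_k=\sum_{i\le k}(2\tau_i-1)$.

**Theorem 4.** *Fix any parameters with $ab>1$. There is a constant $C$ such that the following hold in total variation for all $L,m\ge1$.*

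*(a) If $b>a$, the law of $(\tau_i)_{i>m}$ is within $Ce^{-m/C}$ of the Bernoulli$(\rho_+)$ product law. If $a>b$, the same holds for $(\tau_i)_{i\le L-m}$ and $\rho_-$.*

*(b) If $a=b$, the law of $M$ is within $C/L$ of uniform. For every $k$, the law of $(\tau_i)_{i\notin(k-m,k+m]}$ given $M=k$ is within $Ce^{-m/C}$ of the product law with density $\rho_-$ on the left and $\rho_+$ on the right.*

These are the upper bounds in the main approximation theorems of [SY1, SY2], now without Liggett's condition.

## 2. Proof of Theorem 1

### Two identities

For any numbers $t_1,\dots,t_n$ put

$$W_n(z)=\sum_{k=0}^n(-1)^ke_k(t_1,\dots,t_n)(z;q)_k(zsq^k;q)_{n-k}.$$

This is symmetric in the $t_i$, and $F=W_L/(s;q)_L$. Split $e_k$ according to whether it uses $t_n$, and use $(z;q)_{k+1}=(1-z)(qz;q)_k$. This gives

$$W_n(z)=(1-zsq^{n-1})W_{n-1}(z)-t_n(1-z)W_{n-1}(qz),\qquad W_0=1.\tag{3}$$

Let $v_n=(s;q)_n/(q;q)_n$. For $|z|<1$ and $0\le k\le L$, the $q$-binomial theorem gives

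$$\sum_{n\ge0}v_nz^nq^{nk}=\frac{(zsq^k;q)_\infty}{(zq^k;q)_\infty}=\frac{(zsq^L;q)_\infty}{(z;q)_\infty}\,(z;q)_k(zsq^k;q)_{L-k}.$$

Multiply by $(-1)^ke_k$ and sum over $k$:

$$U(z):=\sum_{n\ge0}v_nz^n\prod_{i=1}^L(1-t_iq^n)=\frac{(s;q)_L\,(zsq^L;q)_\infty}{(z;q)_\infty}\,F(z).\tag{4}$$

### The labels

Put $r=\max h$, $\sigma=sq^r$ and $\tilde t_i=|c|^{1-\tau_i}|d|^{\xi_i}q^{h_i}$.

**Lemma 5.** *(a) All labels lie in $[\sigma,1)$, and the multiset of labels contains $s,sq,\dots,sq^{r-1}$.*

*(b) The multiset $\{t_i\}$ is obtained from $\{\tilde t_i\}$ by replacing $q,q^2,\dots,q^{h_L}$ with $s,sq,\dots,sq^{h_L-1}$.*

*Proof.* (a) The bounds follow from $s\le|c|,|d|<1$ and $0\le h_i\le r$. Walk from $T$ to a maximiser of $h$. For each $k<r$, the first passage from $k$ to $k+1$ has label $sq^k$.

(b) The two lists agree on flat steps and for $i\le T$. After $T$, an up-step from $k$ to $k+1$ has $(\tilde t_i,t_i)=(q^{k+1},sq^k)$. A down-step from $k+1$ to $k$ has these two values exchanged. After $T$ the path goes from height $0$ to height $h_L$. So it crosses $\{k,k+1\}$ upwards once more than downwards if $k<h_L$, and equally often otherwise. ∎

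### Positivity

By symmetry we may insert the labels into (3) in any order. Insert $s,sq,\dots,sq^{r-1}$ first. At each of these steps the terms in $z$ cancel, so $W_r=(s;q)_r$.

Call the remaining labels $u_1,\dots,u_{L-r}$, and put $F_j=W_{r+j}/(s;q)_{r+j}$. Then $F_0=1$, $F_{L-r}=F$, and

$$(1-\sigma q^{j-1})F_j(z)=(1-z\sigma q^{j-1})F_{j-1}(z)-u_j(1-z)F_{j-1}(qz).\tag{5}$$

The linear map $F_{j-1}\mapsto F_j$ sends $z^k$ to $(1-\pi_{j,k})z^k+\pi_{j,k}z^{k+1}$, where

$$\pi_{j,k}=\frac{u_jq^k-\sigma q^{j-1}}{1-\sigma q^{j-1}}.$$

Only $k\le j-1$ occurs. For such $k$, the bounds $\sigma\le u_j<1$ give

$$0\le\pi_{j,k}\le u_jq^k<1.\tag{6}$$

Hence $F(z)=\mathbb E\,z^K$, where $K$ is the final state of a chain that starts at $0$ and, at step $j$, moves from $k$ to $k+1$ with probability $\pi_{j,k}$. This proves the assertions about $F$. (For $c=d=-q$, a representation by a different chain is due to [SY1].)

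### Stationarity

We use the following fan-region result [HY, Theorem 2.5], which rests on [ED].

> Let $ab<1$. Then $\mu(\tau)$ is proportional to the convergent sum of
> $$a^{m_0}b^{m_L}v_{m_L}\prod_{i=1}^L\big(1-|c|^{1-\tau_i}|d|^{\xi_i}q^{m_i}\big)$$
> over $\xi\in\{0,1\}^L$ and integers $m_0,\dots,m_L\ge0$ with $m_i-m_{i-1}=\tau_i-\xi_i$.

For given $(\tau,\xi)$, the admissible sequences are $m_i=h_i+n$ with $n\ge0$. We have

$$v_{n+h_L}\prod_{k<h_L}(1-q^{n+k+1})=v_n\prod_{k<h_L}(1-sq^{n+k}).$$

By Lemma 5(b), the summand therefore equals $a^{h_0}b^{h_L}v_n(ab)^n\prod_i(1-t_iq^n)$. By (4), its sum over $n$ is $Q(\tau,\xi)$ times a positive factor independent of $(\tau,\xi)$. This proves the theorem for $ab<1$.

We now continue in the parameters, as in [Br, BCY]. Fix $q,c,d$, and multiply the stationarity equations for the vector $\sum_\xi Q(\cdot,\xi)$ by $(1+a)(1+b)$. They become polynomial identities in $(a,b)$. They hold on a nonempty open set, hence for all $a,b\ge0$. The vector is nonnegative, and it is nonzero because $Q(\tau,\tau)=F(ab)\ge F(0)>0$. Uniqueness of the stationary law finishes the proof. ∎

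When $c=d=-q$, we have $v_n=(1-q^{n+1})/(1-q)$, and the labels are $q^{h_i+1}$ for $i\in\{0,\dots,L\}\setminus\{T\}$. Comparing (4) with the series in [Br] shows that $F$ is Bryc's polynomial divided by $[L+1]_q!$.

## 3. Proof of Theorem 2

**(a)** The argument is a $q$-analogue of the classical interlacing proof for Eulerian polynomials. For a flat path under Liggett's condition, $F$ is a normalised MacMahon–Carlitz $q$-Eulerian polynomial, whose zeros were shown to be real in [SV].

First treat the $u_j$ in (5) as arbitrary numbers in $(\sigma,1)$. We claim that $f_j(x)=F_j(-x)$ has degree $j$ and zeros $0<x_1<\dots<x_j$ with $x_i<qx_{i+1}$.

This is trivial for $j=0$. Assume it for $j$, and put $x_0=0$ and $x_{j+1}=\infty$. By (5), $f_{j+1}$ is a positive multiple of

$$f(x)=(1+\sigma q^jx)f_j(x)-u_{j+1}(1+x)f_j(qx).$$

Since $f_j(0)>0$, the sign of $f_j$ on $(x_i,x_{i+1})$ is $(-1)^i$. This determines the following signs of $f$.

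* We have $f(0)=(1-u_{j+1})f_j(0)>0$.
* At $x_i$, for $1\le i\le j$, the first term vanishes and $qx_i\in(x_{i-1},x_i)$. The sign is $(-1)^i$.
* At $x_i/q$, for $1\le i\le j$, the second term vanishes and $x_i/q\in(x_i,x_{i+1})$. The sign is $(-1)^i$.
* The leading coefficient is that of $f_j$ times $q^j(\sigma-u_{j+1})<0$. The sign at $+\infty$ is $(-1)^{j+1}$.

So $f$ has a zero $x_i'\in(x_{i-1}/q,\,x_i)$ for each $i=1,\dots,j+1$. These zeros satisfy $x_i'<x_i<qx_{i+1}'$, which proves the claim.

Since $F(1)=1$, the factorisation holds with $\omega_i=1/x_i$. If some $u_j$ equal $\sigma$, approximate them from above. The sum $\sum_i\omega_i=F'(0)/F(0)$ stays bounded, so a subsequential limit gives (a).

**(b)** Put $\psi(\theta)=\log F(e^\theta)$. By (a),

$$\psi''(\theta)=\sum_{i:\ \omega_i>0}\ell(\theta+\log\omega_i),\qquad \ell(x)=\frac{e^x}{(1+e^x)^2}.$$

The function $\ell$ is unimodal, with maximum $1/4$ and integral $1$. The points $\theta+\log\omega_i$ are at least $\varepsilon$ apart, so an interval of length $D$ contains at most $1+D/\varepsilon$ of them. Integrating this count over the superlevel sets of $\ell$ gives

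$$0\le\psi''\le\frac14+\frac1\varepsilon.\tag{7}$$

Since $\psi(0)=0$, the error formula for linear interpolation at $0$ and $\varepsilon$ reads

$$\psi(\nu\varepsilon)-\nu\psi(\varepsilon)=\tfrac12\nu(\nu-1)\varepsilon^2\psi''(\theta_*)$$

for some real $\theta_*$. Together with (7), this proves (b).

**(c)** At $z=1/q$ only the terms $k=0,1$ of (1) survive. With Lemma 5(b), this gives

$$F(1/q)=\frac{q-s+(1-q)\sum_it_i}{q-sq^L}=\frac{(q-s)q^{h_L}+(1-q)\sum_i\tilde t_i}{q-sq^L}=\frac{q^{h_0}A}{q-sq^L}.\tag{8}$$

In particular $A>0$. Also $a^{h_0}b^{h_L}=q^{-\nu h_0}b^{g_L}$. Hence (b) gives

$$Q=(q-sq^L)^{-\nu}\,b^{g_L}A^\nu e^{E},$$

where $E=E(\tau,\xi)$ lies in an interval of length $\Delta$ that does not depend on $(\tau,\xi)$. Summing over $\xi$ and normalising proves (c). ∎

## 4. Proof of Theorem 3

Encode $(\tau,\xi)$ by $p^L\in\mathcal P$, where $p^L(x)$ is the point mass at $(\tau_{\lceil Lx\rceil},\xi_{\lceil Lx\rceil})$. Every $p\in\mathcal P$ is a limit of such profiles. In formulas at finite $L$, the symbols $q,s,\sigma,\varepsilon$ denote the values at that $L$.

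**Proposition 6.** *Assume (2). If $p^L\to p$ along a sequence of configurations with $L\to\infty$, then $L^{-1}\log F(z)\to\Lambda_p(z)$ locally uniformly on $(0,\infty)$.*

*Proof for $\lambda=\infty$.* By (6) and a union bound over the times of the first $k$ moves of the chain,

$$\mathbb P(K\ge k)\le 2^Lq^{k(k-1)/2}.$$

Fix $z\ge1$ and $\eta>0$, and take $k=\lceil\eta L\rceil$. Then

$$1\le F(z)\le z^k+(2z)^Lq^{k(k-1)/2}.$$

The last term tends to $0$ because $L(1-q)\to\infty$. As $\eta$ is arbitrary, $\log F(z)=o(L)$. Jensen's inequality gives $1/F(z)\le F(1/z)\le1$, and monotonicity of $F$ gives local uniformity.

*Proof for $\lambda<\infty$.* We find the limit for $z<1$ from the series (4). We then use the location of the zeros to continue it, in the manner of Lee and Yang.

*Step 1: the function $\zeta_p$.* The two parts of Lemma 5 give, by telescoping,

$$\zeta_L(y):=\frac{y-q}{y-s}\prod_i\frac{y-t_i}{y-qt_i}=\frac{y-q}{y-\sigma}\prod_j\frac{y-u_j}{y-qu_j}=\frac{y-q^{h_L+1}}{y-sq^{h_L}}\prod_i\frac{y-\tilde t_i}{y-q\tilde t_i}.\tag{9}$$

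We have $\frac{y-t}{y-qt}=1-\frac{(1-q)t}{y-qt}$, and $\tilde t_i=t_{\tau_i\xi_i}(i/L)+o(1)$ uniformly in $i$. The last expression in (9) therefore shows that $\zeta_L\to\zeta_p$ pointwise on $\Gamma$.

Along a subsequence, the measures placing mass $1-q$ at each $u_j$ converge to a finite positive measure $\mathfrak m$ on $[\sigma,1]$. In the coordinate $x=1/(y-1)$, the middle expression in (9) then gives

$$\zeta_p=\frac1{1+(1-\sigma)x}\exp\Big(-\int\frac{ux}{1+(1-u)x}\,\mathfrak m(du)\Big).$$

If $\sigma<1$, then $x$ ranges over $(-1/(1-\sigma),\infty)$. On this interval the function has strictly negative logarithmic derivative, and its limits at the two ends are $\infty$ and $0$. If $\sigma=1$, then $s=1$ and $h\equiv0$, so $\zeta_p=e^{-\lambda x}$ with $x\in\mathbb R$. In both cases $\zeta_p$ is an analytic diffeomorphism onto $(0,\infty)$.

We have $\zeta_p(\infty)=1$. If $s>0$, then $\zeta_p(0)=1/\kappa$. If $s=0$, then $\kappa=0$ and $0\notin\Gamma$. So $y_p$ has a simple pole at $1$, and its only zero is a simple one at $1/\kappa$, present when $\kappa>0$. Also $y_p>1$ on $(0,1)$. Consequently

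$$R(z)=\frac{1-\kappa z}{y_p(z)(1-z)}$$

extends to a positive real-analytic function on $(0,\infty)$.

*Step 2: the limit for $0<z<1$.* Let $N$ be a random integer with law proportional to the positive summands of (4). Then

$$\frac{\mathbb P(N=n+1)}{\mathbb P(N=n)}=\frac z{\zeta_L(q^{-n})}.\tag{10}$$

The function $\zeta_L$ is nondecreasing on $[1,\infty)$, because it is a product of factors $(y-x')/(y-x'')$ with $x''\le x'<1$. To see this in the middle expression of (9), exchange the denominators $y-\sigma$ and $y-qu_1$. If there are no $u_j$, use $\sigma=sq^L\le q$ instead.

Choose $1<y_-<y_p(z)<y_+<\infty$. For some $\eta>0$ and all large $L$, the ratio (10) is at least $1+\eta$ when $q^{-n}\le y_-$, and at most $1-\eta$ when $q^{-n}\ge y_+$. So the distance from $N$ to $\{n:y_-\le q^{-n}\le y_+\}$ has geometric tails, uniformly in $L$. Since $q\to1$, it follows that $q^N\to1/y_p(z)$ in probability.

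By (4),

$$\mathbb E\,q^N=\frac{U(qz)}{U(z)}=\frac{1-z}{1-zsq^L}\cdot\frac{F(qz)}{F(z)}.$$

Bounded convergence gives $R_L(z):=F(qz)/F(z)\to R(z)$ on $(0,1)$.

*Step 3: continuation.* By Theorem 2(a),

$$R_L(z)=\prod_i\frac{1+q\omega_iz}{1+\omega_iz}.$$

This is analytic and bounded by $1$ on $\operatorname{Re}z>0$. By Vitali's theorem it converges locally uniformly there. By the identity theorem the limit equals $R$ on $(0,\infty)$.

Finally, Taylor's formula and (7) give

$$\log R_L(e^\theta)=\psi(\theta-\varepsilon)-\psi(\theta)=-\varepsilon\psi'(\theta)+O(\varepsilon).$$

Integrate from $0$ to $\log z$ and use $L\varepsilon\to\lambda$. This gives $L^{-1}\log F(z)\to-\lambda^{-1}\int_1^z\log R(w)\,dw/w=\Lambda_p(z)$. ∎

### The LDP

Put $\Phi(p)=h(0)\log a+h(1)\log b+\Lambda_p(ab)$. By Proposition 6, $L^{-1}\log Q\to\Phi(p)$ whenever $p^L\to p$, also along subsequences. Every $p$ is such a limit, so a diagonal argument shows that $\Phi$ is continuous. Compactness of $\mathcal P$ then gives

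$$\max_{\tau,\xi}\big|L^{-1}\log Q(\tau,\xi)-\Phi(p^L)\big|\to0.$$

Under the uniform law on $(\tau,\xi)$, Mogulskii's theorem gives the LDP for $p^L$ with rate $\int\sum p_{kl}\log(4p_{kl})$. By Varadhan's lemma, reweighting by $Q$ subtracts $\Phi$ from this rate, up to a constant. Theorem 1 and the contraction principle, applied to $p\mapsto p_{10}+p_{11}$, give the stated LDP. See [DZ] for these three standard theorems.

### The explicit forms

For given marginals, $\sum p_{kl}\log p_{kl}$ is smallest at the product vector. Optimising over the second marginal then gives, for every real $\varphi$,

$$\min_{p_{10}+p_{11}=\rho}\Big\{\sum p_{kl}\log p_{kl}-(p_{10}-p_{01})\varphi\Big\}=G(\rho,\varphi).\tag{11}$$

**(a)** If $\lambda=\infty$ and $ab>1$, then

$$\Phi(p)=\max_y\big\{-g(y)\log a+(g(1)-g(y))\log b\big\}.$$

Exchange the infimum over $p$ with the minimum over $y$, and apply (11).

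**(b)** Now $s=1$ and $t_{kl}=e^{-\lambda h}$. For $\eta\in\mathbb R$ put $\phi_\eta=(1+e^{\lambda h-\eta})^{-1}$. Then $\log\zeta_p(-e^{-\eta})=\lambda\int\phi_\eta$. For $\theta\in(0,1)$, let $\eta(\theta)$ solve $\int\phi_\eta=\theta$. Then $y_p(e^{\lambda\theta})=-e^{-\eta(\theta)}$, and therefore

$$\frac d{d\theta}\Lambda_p(e^{\lambda\theta})=-\eta(\theta)+\log\frac{e^{\lambda\theta}-1}{1-e^{\lambda(\theta-1)}}.$$

Define

$$B(\theta)=\max\Big\{-\int_0^1[H(\phi)+\lambda h\phi]\,dx:\ 0\le\phi\le1,\ \int_0^1\phi=\theta\Big\}.$$

Pointwise, $\phi_\eta$ maximises $-H(\phi)+(\eta-\lambda h)\phi$. So the maximiser here is $\phi_{\eta(\theta)}$, and

$$B(\theta)=\int_0^1\log(1+e^{\eta(\theta)-\lambda h})\,dx-\theta\,\eta(\theta).$$

Thus $B'=-\eta$ and $B(0+)=0$. Since $\Lambda_p(1)=0$, the difference $\Lambda_p(e^{\lambda\theta})-B(\theta)$ does not depend on $p$.

Take $\theta=\log(ab)/\lambda$ and substitute $\varphi(x)=-\log a+\lambda\int_0^x\phi$. Integration by parts gives

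$$\Phi(p)=\text{const}+\max_\varphi\int_0^1\big[(p_{10}-p_{01})\varphi-H(\varphi'/\lambda)\big]dx.$$

Exchange the two infima in $J$ and apply (11). ∎

## 5. Proof of Theorem 4

The symmetry $\tau_i\mapsto1-\tau_{L+1-i}$ exchanges $(a,c)$ and $(b,d)$. So we may assume $b\ge a$, which forces $b>1$. Put $z=ab>1$. Constants $C$ depend only on the five parameters and may change from line to line. As in [BNW, SY2], we split the path at its minimum.

### Deterministic bounds

Let $\Sigma=\sum_it_i$. Then

$$1\le F(z)\le C(1+\Sigma)^C.\tag{12}$$

For $q>0$ this follows from Theorem 2(b) and (8). For $q=0$, (6) gives $K\le1$, so $F(z)\le z$.

For a window of sites $I=(l,l']\subset(0,L]$, a superscript $I$ denotes a quantity computed from those sites alone, with the original indexing. Suppose $l\le T\le l'$. Then $T^I=T$, and the sites in $I$ keep their labels. By (3), adding an adjacent site with label $t$ changes $F^I(z)$ by

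$$\frac{z-1}{1-sq^{|I|}}\big(tF^I(qz)-sq^{|I|}F^I(z)\big).$$

We have $0\le F^I(qz)\le F^I(z)$, and (12) applies to $F^I$. Adding the missing sites one at a time gives

$$|F(z)-F^I(z)|\le C(1+\Sigma)^C\Big(q^{|I|}+\sum_{i\notin I}t_i\Big).\tag{13}$$

### Product measures

Under $\mathbb P_j$, let the pairs $(\tau_i,\xi_i)$ be independent, with probabilities proportional to $a^{\xi_i-\tau_i}$ for $i\le j$ and to $b^{\tau_i-\xi_i}$ for $i>j$. Then $\tau_i$ has mean $\rho_-$ for $i\le j$ and $\rho_+$ for $i>j$. Put $\chi(x)=(1+x)^2/x$ and $Y_j=\mathbf 1\{T=j\}F(z)$. By Theorem 1, for every event $\mathcal E$ depending on $\tau$,

$$\mu(\mathcal E)\propto\sum_{j=0}^L\Big(\frac{\chi(a)}{\chi(b)}\Big)^j\,\mathbb E_j[Y_j\mathbf 1_{\mathcal E}].\tag{14}$$

Read rightwards from $j$, both $g$ and $S$ are random walks with bounded steps and positive drift. If $a=b$, the same holds leftwards. In these directions Hoeffding's inequality gives

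$$\mathbb P_j\big(g_i-g_j\le|i-j|/C\big)+\mathbb P_j\big(S_i-S_j\le|i-j|/C\big)\le Ce^{-|i-j|/C}.\tag{15}$$

On $\{T=j\}$ we have $t_i\le q^{(g_i-g_j)^+}+q^{(g_{i-1}-g_j)^+}$. The same holds for the labels in $I$ on $\{T^I=j\}$. By (15), every fixed moment of this bound decays exponentially in $|i-j|$ in the directions just described. If $a<b$, we bound the $j$ labels on the left by $1$.

Let $D_j=1$ if $a=b$, and $D_j=(1+j)^C$ if $a<b$. Consider a window with $l\le j\le l'$ such that every site outside it is at distance at least $m/2$ from $j$. If $a<b$, require also $l=0$. Then

$$\|Y_j\|_2+\|Y_j^I\|_2\le CD_j,\qquad \mathbb E_j|Y_j-Y_j^I|\le CD_je^{-m/C}.\tag{16}$$

The first bound follows from (12) and Minkowski's inequality. The second is trivial if $I$ contains all sites. Otherwise $|I|\ge m/2-1$, and on $\{T=j\}$ we use (13) and Cauchy–Schwarz. The remaining event $\{T^I=j\ne T\}$ requires $g_i\le g_j$ for some $i\notin[l,l']$. By (15) it has probability at most $Ce^{-m/C}$, and Cauchy–Schwarz applies again.

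### Part (a)

We may assume $m<L$. Since $1/b<a<b$, we have $\chi(a)<\chi(b)$. The total mass in (14) is at least $\mathbb P_0(T=0)\ge1/C$, because a walk with positive drift stays nonnegative with positive probability.

Let $\mathcal E$ depend on $(\tau_i)_{i>m}$, and let $P$ be its probability under the Bernoulli$(\rho_+)$ product law. Take $I=(0,m]$. For $j\le m/2$, independence gives $\mathbb E_j[Y_j^I(\mathbf 1_{\mathcal E}-P)]=0$. Hence (14) and (16) give

$$|\mu(\mathcal E)-P|\le C\sum_j\Big(\frac{\chi(a)}{\chi(b)}\Big)^jD_j\big(e^{-m/C}+\mathbf 1\{j>m/2\}\big)\le Ce^{-m/C}.$$

### Part (b)

Put $Y_{j,k}=Y_j\mathbf 1\{M=k\}$ and $w_k=\sum_j\mathbb E_jY_{j,k}$, so that $\mu(M=k)\propto w_k$. Take $I=(k-m,k+m]\cap(0,L]$.

The event $M=k$ requires $S_k\le S_j$. When $j\in[l,l']$, the event $M\ne M^I$ requires $S_i\le S_j$ for some $i\notin[l,l']$. So (15), (16) and Cauchy–Schwarz give

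$$\mathbb E_jY_{j,k}\le Ce^{-|j-k|/C},\qquad \mathbb E_j|Y_{j,k}-Y_{j,k}^I|\le Ce^{-m/C}\quad\text{if }|j-k|\le m/2.\tag{17}$$

Also $w_k\ge\mathbb P_k(T=M=k)\ge1/C$. To see this, force the nearest $n_0$ pairs to be $(1,0)$ on the right of $k$ and $(0,1)$ on the left, stopping at the boundaries. For a large constant $n_0$, by (15), with conditional probability at least $1/2$ neither walk subsequently drops by $n_0$ on either side.

For $|j-k|\le m/2$, the variables $(\tau_i)_{i\notin I}$ have the stated product law under $\mathbb P_j$, and they are independent of $Y_{j,k}^I$. Summing (17) over $j$ and dividing by $w_k$ proves the conditional estimate.

Finally, let $m\le k\le L-m$. By (17), $w_k$ is within $Ce^{-m/C}$ of $\sum_{|j-k|\le m/2}\mathbb E_jY_{j,k}^I$. By translation invariance this sum does not depend on $k$. Taking $m=\min(k,L-k)$ gives

$$|w_k-w_{\lfloor L/2\rfloor}|\le Ce^{-\min(k,L-k)/C}.$$

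For $k\in\{0,L\}$ this holds because all $w_k$ are at most $C$. The errors have a bounded sum, and every $w_k$ is at least $1/C$. So the law of $M$ is within $C/L$ of uniform. ∎

## References

[BCY] G. Barraquand, I. Corwin, Z. Yang, *Stationary measures for integrable polymers on a strip*, Invent. Math. 237 (2024).

[BL1] G. Barraquand, P. Le Doussal, *Steady state of the KPZ equation on an interval and Liouville quantum mechanics*, EPL 137 (2022).

[BL2] G. Barraquand, P. Le Doussal, *Stationary measures of the KPZ equation on an interval from Enaud–Derrida's matrix product ansatz representation*, J. Phys. A 56 (2023).

[BDGJL] L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio, C. Landim, *Lagrangian phase transitions in nonequilibrium thermodynamic systems*, arXiv:1005.1489.

[BGL] L. Bertini, D. Gabrielli, C. Landim, *Strong asymmetric limit of the quasi-potential of the boundary driven weakly asymmetric exclusion process*, arXiv:0806.2296.

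[BEL] A. Bouley, C. Erignoux, C. Landim, *Steady state large deviations for one-dimensional, symmetric exclusion processes in weak contact with reservoirs*, arXiv:2107.06606.

[Br] W. Bryc, *Stationary distribution of open asymmetric simple exclusion processes on an interval as a marginal of a two-layer ensemble*, arXiv:2408.06535.

[BNW] W. Bryc, J. Najnudel, Y. Wang, *Limit fluctuations of stationary measure of totally asymmetric simple exclusion process with open boundaries on the coexistence line*, arXiv:2407.20835.

[BZ] W. Bryc, P. Zatitskii, *A two-line representation of stationary measure for open TASEP*, Electron. J. Probab. 29 (2024).

[CW] S. Corteel, L. Williams, *Tableaux combinatorics for the asymmetric exclusion process and Askey–Wilson polynomials*, Duke Math. J. 159 (2011).

[DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

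[DLS] B. Derrida, J. Lebowitz, E. Speer, *Exact large deviation functional of a stationary open driven diffusive system: the asymmetric exclusion process*, J. Stat. Phys. 110 (2003).

[ED] C. Enaud, B. Derrida, *Large deviation functional of the weakly asymmetric exclusion process*, J. Stat. Phys. 114 (2004).

[HY] M. Hegde, Z. Yang, *Large deviation principle for the stationary measures of open asymmetric simple exclusion processes*, arXiv:2412.12026.

[SV] C. Savage, M. Visontai, *The s-Eulerian polynomials have only real roots*, arXiv:1208.3831.

[SY1] D. Schmid, Z. Yang, *Sharp approximations for the stationary measures of the open ASEP I: The shock region*, arXiv:2610.37639.

[SY2] D. Schmid, Z. Yang, *Sharp approximations for the stationary measures of the open ASEP II: The coexistence line*, arXiv:2610.37636.

[SY3] D. Schmid, Z. Yang, *Stationary measures of the open KPZ equation: A short proof*, arXiv:2610.37618.

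[WWY] Y. Wang, J. Wesołowski, Z. Yang, *Askey–Wilson signed measures and open ASEP in the shock region*, arXiv:2307.06574.
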